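# Colored Clustering: optimal kernel exponents and a deterministic $2.19^k$ algorithm

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G=(V,E)$ be a simple graph with colored edges. A set $F\subseteq E$ is *stable* if any two edges of $F$ that share a vertex have the same color. **Colored Clustering** (CC), introduced by Angel et al. [1], asks whether $G$ has a stable set of $k$ edges. The same definition applies to hypergraphs.

A partial vertex coloring *satisfies* an edge if both ends receive the color of the edge. The satisfied edges form a stable set, and every stable set is satisfied by some coloring.

### Previous results

Cai and Leung [2] solved CC in time $O^*(k^{2k+O(\log k)})$. Kellerhals, Koana, Kunz and Niedermeier [3] gave a kernel with $O(k^{5/2})$ vertices and edges and an $O^*(16.26^k)$-time algorithm. They asked whether there is a kernel of size $O(k^2)$. To my knowledge, these are still the best bounds stated for CC.

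General sieving methods cost a factor of 2 per solution vertex [4], and they now have deterministic counterparts [5]. A solution can have $2k$ vertices, so applying them directly does not go below $4^k$.

The recent refutation of the Exponential Time Hypothesis [6] has led to subexponential algorithms for covering by small sets [7]. Those results do not apply to CC, whose monochromatic components can have any size, and they are not used here.

### New results

**Theorem 1 (kernels).**

(a) In polynomial time one can either correctly answer *yes* or compute an equivalent instance $(G',k)$, where $G'\subseteq G$ has no isolated vertices and at most $(4k-3)(k-1)<4k^2$ edges.

(b) For every fixed $\varepsilon>0$, CC has a kernel with $O(k^{1+\varepsilon})$ vertices. Its output parameter is also $O(k^{1+\varepsilon})$.

**Theorem 2 (optimality).** Assume $\mathrm{NP}\not\subseteq\mathrm{coNP/poly}$, and let $\varepsilon>0$.

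(a) CC has no polynomial-time compression to $O(k^{2-\varepsilon})$ bits. Consequently, it has no kernel with $O(k^{2-\varepsilon})$ edges and none with $O(k^{1-\varepsilon})$ vertices.

(b) CC on 3-uniform hypergraphs has no polynomial kernel.

**Theorem 3 (algorithm).** CC can be solved deterministically in time $O(2.19^k)+|G|^{O(1)}$.

Theorem 1(a) answers the question of [3], and Theorem 2(a) shows that both kernel exponents are optimal. Theorem 2(b) shows that the $O(d^2k^3)$ kernel for hypergraphs of order $d$, stated as a corollary in [3], cannot exist for $d\ge3$ under the same assumption.

## 2. A quadratic kernel

The first lemma is essentially a reduction rule of [3]. The improvement comes from the second, a random-order argument in the style of the Caro–Wei bound.

**Lemma 4.** Partition the edges at a vertex $v$ by color. Deleting all but the $2k-1$ largest classes gives an equivalent instance.

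*Proof.* Let $F$ be a stable set of $k$ edges that uses a deleted edge. All $j\ge1$ edges of $F$ at $v$ lie in one deleted class, so every kept class has at least $j$ edges.

The other edges of $F$ have at most $2k-2$ ends. Since $G$ is simple, different classes lead to disjoint sets of neighbors of $v$. Hence some kept class avoids all these ends. Replace the $j$ edges of $F$ at $v$ by $j$ edges of this class. ∎

**Lemma 5.** If at most $\chi$ colors appear at each vertex, then $G$ has a stable set of size at least $|E|/(2\chi-1)$.

*Proof.* Order the colors uniformly at random, and give each non-isolated vertex the first color that appears at it. An edge $uv$ is satisfied if its color is first among the at most $2\chi-1$ colors appearing at $u$ or $v$. This has probability at least $1/(2\chi-1)$. ∎

*Proof of Theorem 1(a).* Apply Lemma 4 to each vertex in turn, and delete isolated vertices. Now at most $2k-1$ colors appear at each vertex. If more than $(4k-3)(k-1)$ edges remain, the answer is *yes* by Lemma 5. ∎

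## 3. Lower bounds

A *selection instance* consists of a ground set $\Omega$ and a set of *selectors*. Each selector has a family of subsets of $\Omega$, called its *options*. The instance is *solvable* if $\Omega$ can be covered by choosing at most one option per selector. It is *simple* if the options of each selector are pairwise disjoint.

**Lemma 6.** A simple selection instance reduces in polynomial time to CC with $k=|\Omega|$, on a graph with one vertex per element and one per selector. An arbitrary selection instance reduces to CC on a 3-uniform hypergraph with $k=|\Omega|$.

*Proof.* For each selector and each of its options, join the selector to all elements of the option, using a new color.

The edges at an element have distinct colors, so a stable set contains at most one of them. At a selector, a stable set uses edges of only one option. Thus a stable set of size $|\Omega|$ yields a cover. Conversely, given a cover, take one edge of a chosen option at each element.

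If the instance is simple, there are no parallel edges. In general, add a private third vertex to every edge, which does not affect stability. ∎

We can impose a *budget* $t\le|\Pi|$ on a set $\Pi$ of selectors. Add $|\Pi|-t$ new elements, and give every selector in $\Pi$ each new element as a singleton option. The effect is exactly that at most $t$ selectors of $\Pi$ can use their original options. Simplicity is preserved.

*Proof of Theorem 2.* (a) Jansen and Pieterse [8] proved that $n$-vertex Dominating Set has no polynomial-time compression to $O(n^{2-\varepsilon})$ bits unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.

Given an instance $(H,t)$ with $t\le n$, take $\Omega=V(H)$. For each vertex $v$, create a selector whose only option is $N_H[v]$, and impose budget $t$. Lemma 6 gives an equivalent CC instance with $k\le2n$, which proves the compression bound.

The kernel bounds follow because an instance with $m$ edges can be encoded in $O(m\log m)$ bits.

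(b) Set Cover parameterized by universe size has no polynomial compression unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$ [9; 10, Chapter 15]. To ask for a cover by $t\le|\Omega|$ sets, take $t$ selectors, each having all input sets as options, and apply Lemma 6. ∎

## 4. A kernel with almost linearly many vertices

We use the expanders of Guruswami, Umans and Vadhan [11]. For fixed $\beta>0$ and any $K\le M$, one can construct in time $M^{O(1)}$ a bipartite graph with these properties:

- There are $M$ left vertices, each with at most $D=(\log M)^{O(1)}$ neighbors.
- There are at most $D^2K^{1+\beta}$ right vertices.
- Every set $S$ of at most $K$ left vertices has at least $\frac34D|S|$ neighbors.

By duplicating right vertices, we may assume $D\ge4$.

**Lemma 7.** Fix $\alpha>0$. Let $I$ be a set of at most $N^3$ items, partitioned into groups of size at most $N$. In polynomial time one can assign to each item $a$ a list $L(a)\subseteq[P]$ of size $(\log N)^{O(1)}$, where $P=O(N^{1+\alpha})$, so that:

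1. items in the same group have disjoint lists;
2. the lists of any set of at most $N$ items have distinct representatives.

*Proof.* Take the expander with $M=|I|+4N$, $K=4N$ and $\beta=\alpha/2$. Process the items one by one.

For an item $a$, let $T$ be the union of the lists already assigned in its group, so $|T|\le ND$. Any $4N$ unused left vertices together have at least $3ND-ND=2ND$ neighbors outside $T$. Hence one of them has at least $D/2$ neighbors outside $T$. Mark it as used, and let $L(a)$ be the set of these neighbors. This gives property 1.

Each list omits at most $D/2$ neighbors of its left vertex. So the lists of any $j\le N$ items have a union of size at least $\frac34Dj-\frac12Dj\ge j$. Hall's theorem gives property 2. ∎

*Proof of Theorem 1(b).* Apply part (a) first, and choose $\alpha>0$ with $(1+\alpha)^2<1+\varepsilon$. Encode each edge $e$ by a string $\langle e\rangle$ of $w=O(\log k)$ bits that lists its ends and its color.

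**Tables.** Apply Lemma 7 to $I=E$, with singleton groups and $N=2k$. For each $j\in[P]$, split $\{e:j\in L(e)\}$ into as few nonempty parts of size at most $k$ as possible. This gives *tables* $E_1,\dots,E_t$ with $t=O(k^{1+\alpha})$. Any $k$ edges can be drawn from $k$ distinct tables.

Apply Lemma 7 again, now to the items $(i,e)$ with $e\in E_i$, grouped by $i$, with $N=\max(t,k)$. We obtain lists $L'(i,e)\subseteq[P']$, where $t\le P'=O(k^{(1+\alpha)^2})$.

**A verifier.** Consider strings $x_1,\dots,x_t\in\{0,1\}^w$, each read as a colored edge and each accompanied by a flag bit. A circuit of size $t(\log k)^{O(1)}$ can check two conditions:

- At least $k$ distinct strings are flagged.
- Flagged strings that share an end have the same color.

For the first, sort the flagged strings with a sorting network [12] and count the distinct values. For the second, sort their (end, color) pairs and compare consecutive entries. In both sorts, unflagged entries are replaced by a dummy value that is ignored.

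The standard gate-by-gate encoding turns this circuit into a 3-CNF formula $\Phi$ with $t(\log k)^{O(1)}$ variables and clauses. Discard tautological clauses.

**The selection instance.** The ground set contains the clauses of $\Phi$. It also contains two elements $(\xi,0)$ and $(\xi,1)$ for every bit $\xi=x_{i,q}$ of the strings $x_i$. There are two kinds of selectors.

- Each variable $\xi$ of $\Phi$ is a selector with one option for each value $z\in\{0,1\}$. This option contains the clauses satisfied by $\xi=z$, together with $(\xi,1-z)$ if that element exists.
- Each $j\in[P']$ is a *pool selector*. For each item $(i,e)$ with $j\in L'(i,e)$, it has the option $\{(x_{i,q},\langle e\rangle_q):q\in[w]\}$.

Impose budget $t$ on the pool selectors. By property 1, a pool selector has at most one option for each $i$, so the instance is simple. It has $O(k^{1+\varepsilon})$ elements and selectors.

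**Equivalence.** Suppose $G$ has a stable set $F$ of size $k$. Choose edges $e_i\in E_i$ so that all edges of $F$ occur among them. Set $x_i=\langle e_i\rangle$, flag the edges of $F$, and extend this to a satisfying assignment of $\Phi$. The variable selectors then cover all clauses and all elements $(x_{i,q},1-\langle e_i\rangle_q)$. By property 2, $t$ distinct pool selectors can cover the elements $(x_{i,q},\langle e_i\rangle_q)$. So the instance is solvable.

Conversely, consider a solution. A variable selector covers at most one of $(\xi,0)$ and $(\xi,1)$, so every $i\in[t]$ needs a pool option. By the budget, it gets exactly one, say that of $(i,e_i)$. Covering the remaining elements forces $x_i=\langle e_i\rangle$ and forces $\Phi$ to be satisfied. The flagged edges $e_i$ therefore form a stable set of size at least $k$.

Lemma 6 completes the proof. ∎

## 5. The algorithm

Define $\gamma=2.14789\ldots$ by $\gamma^{-1/2}+\gamma^{-3/2}=1$. We obtain the running time
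$$\gamma^k(1+\gamma^{-3})^{k/5}\,2^{o(k)}=(2.1895\ldots)^k\,2^{o(k)}.$$

The algorithm stores partial solutions inside *containers* that avoid the rest of the solution. Following Nederlof [5], we split $V$ into blocks and update one block at a time.

The main saving is that each small component of the solution may be put in either half of the computation. This freedom is worth one bit per component. Related savings for Set Cover are studied in [13, 14, 15]. Large components are processed along path decompositions, and their cycles pay for most of the width.

### 5.1 Preparation

By Theorem 1(a), we may assume that $n=|V|\le8k^2$ and that there are at most $4k^2$ colors. We may also assume that $E\ne\emptyset$, that $k$ exceeds a sufficiently large absolute constant, and that every color has fewer than $k$ edges. Put
$$b=\lceil\sqrt k\rceil,\qquad r=2b,\qquad \lambda=k^{1/8},\qquad h=k^{9/10},\qquad \Delta=\lambda\sqrt{2b\ln(4r)}.$$
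Call a quantity *negligible* if it is at most $2^{O(h\log k)}$.

Every $m$-edge graph has a set of at most $m/5$ vertices whose removal leaves treewidth at most 2, and such a set can be found in polynomial time [16, Theorem 2]. Let $G_c$ be the graph formed by the edges of color $c$, and compute such a set $W_c$ for it. Thus $|W_c|\le k/5$.

For a connected graph $K$, write $\mu(K)=|E(K)|-|V(K)|+1$. The next lemma is used only in the analysis.

**Lemma 8.** Every connected subgraph $K$ of $G_c$ with at least one edge has a path decomposition in which each bag consists of at most $\mu(K)/2$ vertices of $W_c$ and at most $h$ further vertices.

*Proof.* Repeatedly delete an edge that lies on a cycle and has an end in $W_c$. Let $D$ be the set of deleted edges. Since $K-D$ is connected, $|D|\le\mu(K)$.

All cycles of $K-D$ avoid $W_c$, so each of its 2-connected subgraphs lies in $G_c-W_c$. Hence $K-D$ has treewidth at most 2, and therefore pathwidth $O(\log k)$ [17]. Order its vertices $v_1,v_2,\ldots$ by first appearance in such a path decomposition. Let $\partial_j$ be the set of vertices among $v_1,\dots,v_j$ that have a neighbor after $v_j$ in $K-D$. Then $|\partial_j|=O(\log k)$.

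Call $j$ a *break* if $\lfloor b^{-1}\sum_{i\le j}\deg_K(v_i)\rfloor$ increases at $j$. There are at most $2b$ breaks. Let $S$ be the union of the sets $\partial_j\cup\{v_j\}$ over all breaks, so $|S|=O(\sqrt k\log k)$.

The breaks divide $V(K)\setminus S$ into at most $2b+1$ *pieces*, each with degree sum less than $b$ in $K$. Every edge $e$ between different pieces belongs to $D$. Choose an end $w(e)\in W_c$ for each such edge.

Give each piece an independent uniform *time* in $[b]$. Let $P_t$ be the union of the pieces with time $t$. Let $D_t$ be the set of edges between different pieces whose times $t_1\le t_2$ satisfy $t_1\le t\le t_2$. The bags
$$S\cup P_t\cup\{w(e):e\in D_t\},\qquad t=1,\dots,b,$$
form a path decomposition of $K$. Indeed, an edge $e$ between pieces is covered at the time of its end other than $w(e)$, and all other edges are clearly covered. A vertex outside $S$ occurs on a union of intervals that all contain its own time.

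We have $\mathbb E|P_t|\le k/b\le b$. An edge between pieces lies in $D_t$ with probability at most
$$2\cdot\frac{t-1}{b}\cdot\frac{b-t}{b}+\frac2b\le\frac12+\frac2b,$$
so $\mathbb E|D_t|\le\mu(K)/2+2b$.

Changing the time of one piece changes $|P_t|$ and $|D_t|$ by at most $b$. By McDiarmid's inequality, each exceeds its mean by $k^{4/5}$ with probability $\exp(-\Omega(k^{1/10}))$. By a union bound, some choice of times avoids all $2b$ such events. Each bag then has at most $\mu(K)/2$ vertices of $W_c$ and $O(k^{4/5})\le h$ further vertices. ∎

### 5.2 Containers

Fix an ordering of $V$. A *block system* $(V_1,\dots,V_r)$ is obtained by cutting this ordering into $r$ possibly empty intervals and then permuting the intervals. The number of block systems is at most $(n+1)^r r!$, which is negligible. The algorithm tries all of them. Write $V_{>t}=V_{t+1}\cup\dots\cup V_r$.

**Lemma 9.** For all $i\in[r]$ and $p\in\{0,\frac12,1,\dots,\frac{3b}2\}$, one can compute in negligible time a family $\mathcal C_i(p)$ of at most $\gamma^pk^{O(1)}$ subsets of $V_i$, including $\emptyset$, such that the following hold for all disjoint $A,B\subseteq V_i$.

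**(C1)** Suppose $|A|+|B|\le b$, and let $p$ be either $\frac32|A|+\frac12|B|$ or $\frac12|A|+\frac32|B|$. Then some $C\in\mathcal C_i(p)$ contains $A$ and avoids $B$.

**(C2)** Let $X_1,\dots,X_s\subseteq V\setminus(A\cup B)$, where $s\ge0$, be disjoint sets of size at most $\lambda$, each meeting $V_i$. Suppose
$$u:=|A|+|B|+\sum_j|X_j\cap V_i|\le b.$$
Then there are $C\in\mathcal C_i(u-s)$ and signs $\sigma_j\in\{\pm1\}$ such that:

- $C$ contains $A$ and every $X_j\cap V_i$ with $\sigma_j=+1$;
- $C$ avoids $B$ and every $X_j$ with $\sigma_j=-1$;
- $\bigl|\sum_j\sigma_j|X_j\cap V_{>t}|\bigr|\le\Delta$ for all $t\in[r]$.

*Proof.* We first bound the probability that a random $C\subseteq V_i$ meets a single requirement.

For (C1), include each vertex independently with probability $\theta=|A|/(|A|+|B|)$, taking $\theta=0$ if both sets are empty. This value of $\theta$ maximizes the success probability $\theta^{|A|}(1-\theta)^{|B|}$. Comparing with $\theta=\gamma^{-3/2}$ and with $\theta=\gamma^{-1/2}$ shows that the probability is at least $\gamma^{-p}$ for both values of $p$.

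For (C2), choose $C$ uniformly. With probability $2^{s-u}$ it contains $A$, avoids $B$, and either contains or avoids each $X_j\cap V_i$. Conditioned on this, the resulting signs are independent and uniform. By Hoeffding's inequality, each of the $r$ balance conditions fails with probability at most
$$2\exp\bigl(-\Delta^2/(2b\lambda^2)\bigr)=1/(2r).$$
So the success probability is at least $\frac12 2^{s-u}\ge\frac12\gamma^{-(u-s)}$.

To derandomize, fix $i$ and $p$, and group the requirements by $\theta$. There are $O(b^2)$ groups, each with at most $n^{O(b\lambda)}$ requirements. Each requirement depends on at most $b$ random choices, so its conditional probabilities can be computed by enumeration.

Within a group, the method of conditional expectations finds a set that meets at least a $\frac12\gamma^{-p}$ fraction of the requirements not yet met. After $O(\gamma^p b\lambda\log n)$ repetitions, none remain. The total time is negligible. ∎

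### 5.3 The dynamic program

A *record* consists of:

- a partial vertex coloring $f$;
- an *active set* $Z\subseteq\operatorname{dom}f$;
- for each block $i$, a *price* $p_i$ and a container $C_i\in\mathcal C_i(p_i)$ that contains $A_i:=(\operatorname{dom}f\setminus Z)\cap V_i$.

Its *value* is the number of edges satisfied by $f$. Its *key* is
$$\bigl(Z,\ f|_Z,\ (C_i,p_i,|A_i|)_{i\in[r]}\bigr).$$

A record, or its key, is *admissible* if there are a color $c$ and a set $Z_0\subseteq Z\cap W_c$ such that
$$f\equiv c\text{ on }Z_0,\qquad |Z\setminus Z_0|\le2h,\qquad 3|Z_0|+\sum_ip_i\le k+2h.$$

A *move at block $i$* does three things:

1. It colors at most $h$ uncolored vertices and adds them to $Z$.
2. It removes at most $b$ vertices of $V_i$ from $Z$, keeping their colors.
3. It replaces $(C_i,p_i)$.

The result must be an admissible record.

The table $T_0$ contains all admissible records in which $f$ and all containers are empty. To obtain $T_{j+1}$, apply all moves to all records of $T_j$, and keep one record of maximum value for each key. The algorithm accepts if one of $T_0,\dots,T_{4k+2r^2}$ contains a record of value at least $k$. It therefore accepts only yes-instances.

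**Running time.** Fix $c$ and $Z_0$. There are negligibly many choices for $Z\setminus Z_0$, its colors, the prices and the numbers $|A_i|$. Given these, there are at most $\gamma^{k+2h-3|Z_0|}k^{O(r)}$ choices of containers. Up to a negligible factor, the number of admissible keys is thus at most
$$\max_c\sum_{Z_0\subseteq W_c}\gamma^{k-3|Z_0|}\le\gamma^k(1+\gamma^{-3})^{k/5}.$$
Each record has negligibly many moves, so the total time is $O(2.19^k)$.

### 5.4 Every yes-instance is accepted

Fix a stable set $F$ of exactly $k$ edges. Let $U$ be its vertex set, and let $\varphi$ be the coloring of $U$ that satisfies $F$. We describe a sequence of moves that reaches value $k$.

#### Statuses

A *status* is a partition of $U$ into *retired*, *active* and *waiting* sets $R,Z,Q$, with no edge of $F$ between $R$ and $Q$. A record *matches* the status if:

- its active set is $Z$, and $f|_Z=\varphi|_Z$;
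- $|A_i|=|R\cap V_i|$ and $C_i\cap Q=\emptyset$ for all $i$;
- its value is at least the number of edges of $F$ inside $R\cup Z$.

The set $A_i$ need not equal $R\cap V_i$. Matching is preserved when a record is replaced by one with the same key and at least the same value.

A *step at block $i$* activates a set $X\subseteq Q$ of at most $h$ vertices and then retires a set $Y\subseteq(Z\cup X)\cap V_i$, so that the result is again a status. We will choose a block system with $|U\cap V_i|\le b$ for all $i$.

A matching record can follow any step. Color $X$ according to $\varphi$, remove $Y$ from the active set, and choose a new $C_i$ that contains $A_i\cup Y$ and avoids the new waiting set. The vertices of $X$ were uncolored, because all containers avoid $Q$. Every edge of $F$ that newly lies inside $R\cup Z\cup X$ has one end in $X$ and the other in $X\cup Z$, so it is newly satisfied. Hence the new record matches the new status. If it is admissible, the next table contains a matching record with the same key.

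By (C1), a suitable $C_i$ exists at each of the following two prices, computed from the new status:
$$\text{early price: }\tfrac32|R\cap V_i|+\tfrac12|Q\cap V_i|,\qquad
\text{late price: }\tfrac12|R\cap V_i|+\tfrac32|Q\cap V_i|.$$

#### Large components and the choice of blocks

Call a component of $(U,F)$ *small* if it has at most $\lambda$ vertices, and *large* otherwise. Use the same words for its vertices. Let $s$ be the number of small components and $\nu$ the number of small vertices, so $\nu\ge2s$. There are at most $2k/\lambda\le h$ large components.

Process the large components one after another, along the path decompositions of Lemma 8. Activate each vertex at its first bag and retire it after its last bag, with one operation per step.

At every moment, the set $Z^*$ of active large vertices is empty or lies in one bag of one component $K$, of color $c$ say. In the latter case there is a set $Z_0\subseteq Z^*\cap W_c$ with $|Z_0|\le\mu(K)/2$ and $|Z^*\setminus Z_0|\le h$. Summing $|E(K')|=|V(K')|-1+\mu(K')$ over all components $K'$ gives $|U|-s\le k+h-\mu(K)$. Since $3|Z_0|-|Z^*|\le\mu(K)$, we get
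$$3|Z_0|+|U\setminus Z^*|-s\le k+h.$$
This also holds when $Z^*=\emptyset$, with $Z_0=\emptyset$.

Consequently, a matching record is admissible whenever at most $h$ small vertices are active and
$$\sum_ip_i\le|U\setminus Z^*|-s+h.\tag{1}$$

Let $a$ and $a'$ be the numbers of retired and waiting large vertices. Every operation increases $a-a'$ by one, so there is a moment at which $a=a'$. Call this moment the *pause*.

Cut $V$ into $r$ intervals, each containing at most $b$ vertices of $U$. This is possible because $|U|\le2k\le rb$. For each interval, take the number of its retired large vertices minus the number of its waiting large vertices at the pause. These differences lie in $[-b,b]$ and sum to zero.

Order the intervals so that, whenever the current prefix sum is nonzero, the next difference has the opposite sign. Then all prefix sums, and hence all suffix sums, lie in $[-b,b]$. We use this block system.

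Let $\mathcal S_i$ be the set of small components that meet $V_i$ and no earlier block. Put $s_i=|\mathcal S_i|\le b$. Put $u_i=|(U\setminus Z^*)\cap V_i|$, with $Z^*$ taken at the pause.

#### The schedule

Start with all of $U$ waiting and with empty containers at the early prices.

**Phase 1.** Process the large components up to the pause, using early prices.

**Phase 2.** For $i=1,\dots,r$, perform the following stage.

- Apply (C2), taking as $A$ the set $A_i$ of the current record, as $X_j$ the components in $\mathcal S_i$, and as $B$ the other waiting vertices of $V_i$. This gives signs for $\mathcal S_i$ and a container of price $u_i-s_i$.
- In one step at block $i$, activate the positive components of $\mathcal S_i$, retire their vertices in $V_i$, and install this container.
- For $j=i+1,\dots,r$, make a step at block $j$ that retires their vertices in $V_j$, using the early price.

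**Phase 3.** For $i=r,\dots,1$, perform the following stage. For $j=i,\dots,r$, make a step at block $j$ that retires the vertices in $V_j$ of the negative components of $\mathcal S_i$, using the late price. The first of these steps also activates those components.

**Phase 4.** Finish the large components, using late prices.

There are at most $4k+2r^2$ steps, and at most $b\lambda\le h$ small vertices are active at any time. It remains to verify (1).

#### Bounding the total price

In Phase 1 we have $a\le a'$, and the total price is $\frac32a+\frac12(a'+\nu)$. In Phase 4 we have $a\ge a'$, and the total price is $\frac12(a+\nu)+\frac32a'$. In both cases the total is at most
$$a+a'+\nu/2\le a+a'+\nu-s=|U\setminus Z^*|-s.$$

Now consider the end of a stage in Phase 2 or 3. For some $t\in\{0,\dots,r\}$, each block $j\le t$ has price $u_j-s_j$. The later blocks all have their early prices in Phase 2, and their late prices in Phase 3. Divide $(U\setminus Z^*)\cap V_{>t}$ into three classes, with the following sizes:

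- $x^+$ counts retired large vertices and vertices of positive components in $\mathcal S_1,\dots,\mathcal S_t$.
- $x^-$ counts waiting large vertices and vertices of negative components in $\mathcal S_1,\dots,\mathcal S_t$.
- $x^0$ counts vertices of components in $\mathcal S_{t+1},\dots,\mathcal S_r$.

The block order and (C2) give $|x^+-x^-|\le b+r\Delta$. The components counted by $x^0$ lie entirely in $V_{>t}$ and have at least two vertices each, so $\frac12x^0\le x^0-\sum_{j>t}s_j$.

The blocks after $t$ have total price $\frac32x^++\frac12(x^-+x^0)$ in Phase 2, and $\frac12(x^++x^0)+\frac32x^-$ in Phase 3. Both expressions are at most
$$x^++x^-+\tfrac12x^0+\tfrac12|x^+-x^-|\le\sum_{j>t}(u_j-s_j)+\tfrac12(b+r\Delta).$$
So at the end of each stage the total price is at most $|U\setminus Z^*|-s+\frac12(b+r\Delta)$.

Within stage $i$, the first step gives block $i$ its end-of-stage price, and earlier blocks do not change. Each later block changes price once, by the number of its vertices retired during the stage. Hence, after any step of the stage, the total exceeds its end-of-stage value by at most $b\lambda$. Finally,
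$$\tfrac12(b+r\Delta)+b\lambda=O\bigl(k^{7/8}\sqrt{\log k}\bigr)\le h.$$

Thus (1) holds throughout, and all the records are admissible. In the final status all of $U$ is retired, so a matching record has value at least $k$. This proves Theorem 3. ∎

## 6. Open problems

Theorems 1 and 2 determine the kernel exponents, but leave open whether $O(k)$ vertices suffice. I do not claim that the base $2.19$ is optimal. In view of [6, 7], it is natural to ask whether CC can be solved in time $2^{o(k)}|G|^{O(1)}$.
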